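\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{introA}{Theorem \ref{thm:decomp}}
\newtheorem*{introB}{Theorem \ref{thm:exist} (special case)}
\newtheorem*{introC}{Theorem \ref{thm:circuit}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newcommand{\cA}{\mathcal A}\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}\newcommand{\cL}{\mathcal L}
\newcommand{\cZ}{\mathcal Z}\newcommand{\sI}{\mathsf I}
\newcommand{\ZZ}{\mathbb Z}\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}\newcommand{\CC}{\mathbb C}
\newcommand{\wt}{\widetilde}
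\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\DHR}{DHR}\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hilb}{Hilb}\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator*{\colim}{colim}

\title{Translation-invariant dualities of fusion spin chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every translation-invariant duality between fusion spin chains is a product of Kramers-Wannier type moves, a translation, and a twist by an invertible anyon.
For spins that contain every simple object, and with finite-dimensional ancillas, we determine which equivalences of Drinfeld centers are implemented by such dualities.
For self-dual spins, the periodic sectors give the only obstruction.
We also show that a single invertible anyon decides whether a translation-invariant circuit can be built from translation-invariant layers.
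In particular, the GNVW index classifies translation-invariant quantum cellular automata on a qudit chain without blocking any sites.
\end{abstract}

\tableofcontents

\section{Introduction}
A duality identifies the local observables of two lattice models and moves each observable only a bounded distance.
The oldest example, that of Kramers and Wannier, is defined only on the operators that commute with the spin flip.
For a general categorical symmetry in one dimension, the symmetric operators form a \textit{fusion spin chain} $\cA(\cC,X)$.
Here $X$ is an object of a unitary fusion category $\cC$, and an interval of $n$ sites carries the algebra $\End(X^{\otimes n})$.
Jones showed that the DHR bimodules of this chain form the Drinfeld center $\cZ(\cC)$ \cite{Jon24}.
Each duality $\alpha$ therefore induces an equivalence $\DHR(\alpha)$ of bulk anyon theories.

Ikeda compactified these chains on circles and obtained an obstruction \cite{Ike25}.
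Let $\sI:\cC\to\cZ(\cC)$ be the induction functor, so that $\sI(X^{\otimes k})$ records the anyon sectors of a periodic chain of $k$ sites.
If $\alpha$ is a translation-invariant automorphism and $k$ is large, then $\DHR(\alpha)$ fixes $\sI(X^{\otimes k})$ up to an invertible anyon.
That work asks which bulk symmetries are implemented on the chain, and how much the compactification remembers.
Both questions call for a converse.

\begin{question}\label{q:exist}
Which braided equivalences are implemented by translation-invariant dualities? Are all the obstructions visible on periodic chains?
\end{question}

Quantum cellular automata (QCA) have been classified up to finite-depth circuits on qudit chains \cite{GNVW12}, on the Fibonacci chain \cite{JL24}, and for regular representations of finite groups \cite{MLC24,JSW24}.
The circuits in these results may break the translation symmetry.
The classification of matrix product unitaries \cite{CPSV17} likewise groups sites into blocks.
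This leaves a second problem, which arises already for qudits.

\begin{question}\label{q:unique}
When is a translation-invariant QCA generated by translation-invariant gates?
\end{question}

In this work, we first find the general form of a translation-invariant duality.
A factorization $X\cong M\otimes N$ gives an \textit{elementary duality} from the chain with spin $M\otimes N$ to the chain with spin $N\otimes M$.
An invertible anyon $\cL$ gives a \textit{twist} from the spin $Y$ to the spin $\cL\otimes Y$.

\begin{introA}
A translation-invariant duality of spread $s$ is a product of $2s$ elementary dualities, a twist, and a translation. The intermediate chains are built from multifusion categories.
\end{introA}

Our second result answers Question \ref{q:exist} for \textit{full} spins, those that contain every simple object.
The boundary spin $\bigoplus_a a$ of the Levin-Wen model is an example.
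We allow \textit{ancillas}, which replace $X$ by $X^{\oplus l}$.
They have finite dimension and carry no symmetry charge.
The criterion is a conjugacy problem in a finite-dimensional $\QQ$-algebra, and it usually takes the following form.

\begin{introB}
Let $X\in\cC$ and $Y\in\cD$ be full and self-dual. A braided equivalence $F:\cZ(\cC)\to\cZ(\cD)$ is implemented by a translation-invariant duality, after adding ancillas, if and only if there is an invertible $\cL\in\cZ(\cD)$ with
\[
F(\sI(X^{\otimes k}))\cong\cL^{\otimes k}\otimes\sI(Y^{\otimes k})\qquad\text{for all }k\ge1 .
\]
\end{introB}

When the fusion rules are commutative, self-duality is not needed and $k=1$ suffices.
Finite ancillas thus retain information that infinite-dimensional ones erase: with the latter, two chains are isomorphic as soon as their centers are equivalent \cite{BJ26}.

Our third result answers Question \ref{q:unique}.
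A \textit{uniform circuit} is a finite product of layers, each formed by the translates of one local unitary that commutes with its translates.
A translation-invariant QCA that is a finite-depth circuit has a \textit{charge} per site, which is an invertible anyon.

\begin{introC}
Let $X$ be full, and let $\alpha$ be a translation-invariant QCA of $\cA(\cC,X)$ that is a finite-depth circuit. Then $\alpha$ becomes a uniform circuit after adding ancillas if and only if its charge is trivial.
\end{introC}

The ancillas here are not prepared in any state; the circuit acts on them as the identity.
For qudits, we conclude that the GNVW index remains a complete invariant when translation symmetry is imposed throughout (Corollary \ref{cor:gnvw}).
Theorem \ref{thm:decomp} needs neither fullness nor ancillas.
We do not claim the other two theorems without these hypotheses, but every strong generator becomes full after blocking a fixed number of sites.

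Elementary dualities appear in \cite{AFM20,LDOV21}, and as generalized translations in \cite{JL24}.
Theorem \ref{thm:decomp} is modeled on Williams' decomposition of conjugacies of shifts of finite type \cite{Wil73}, with subalgebras in place of Markov partitions.
Its case without anyons is close to two recent results: the decomposition of QCA on a ring into nearest-neighbor steps \cite{VMA25}, and the classification of Leavitt path algebras by strong shift equivalence \cite{BD26}.
For the other two theorems, we use Wagoner's triangle identities \cite{Wag90} and the path method of Kim and Roush, developed for ordinary positive matrices in \cite{BKR13}.
We need that method over a fusion ring, and for whole loops of factorizations.

In Section \ref{sec:prelim}, we fix definitions.
In Section \ref{sec:cuts}, we prove the decomposition.
Section \ref{sec:matrices} concerns positive matrices over a fusion ring.
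We apply it to Question \ref{q:exist} in Section \ref{sec:exist} and to Question \ref{q:unique} in Section \ref{sec:circuit}.

\section{Preliminary notations, definitions, and properties}\label{sec:prelim}
Tensor categories are unitary, and multifusion categories are indecomposable.
We write $ab$ for $a\otimes b$ and $\bar a$ for the dual of $a$.
If $p\ne0$ is a summand of the unit of $\cE$, we call $p\cE p$ a \textit{corner}.
Restriction is a braided equivalence $\cZ(\cE)\to\cZ(p\cE p)$ \cite{Sch01,KZ18}.
This Morita invariance of the center does not require finitely many simple objects.

Two corners $\cC,\cD$ of $\cE$ therefore have canonically equivalent centers.
If they are complementary fusion categories, we call $\cE$ a \textit{Morita context}.
Every braided equivalence $\cZ(\cC)\to\cZ(\cD)$ comes from a Morita context, unique up to an equivalence fixing the corners \cite{ENO10}, and the context can be taken unitary \cite{CGGH23,Reu23}.

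The left adjoint $\sI$ of the forgetful functor on $\cZ(\cE)$ has underlying object $\sI(b)=\bigoplus_{a\text{ simple}}ab\bar a$.
By adjunction, it is compatible with corners, and
\begin{equation}\label{eq:trace}
\sI(MN)\cong\sI(NM),\qquad \sI(\cL b)\cong\cL\,\sI(b)\quad\text{for central }\cL .
\end{equation}

\subsection{Fusion Spin Chains and Dualities}
\begin{definition}
An object $X$ of a multifusion category $\cC$ is \underline{full} if it contains every simple object.
It is a \underline{strong generator} if some power is full.
In that case, the \underline{fusion spin chain} $\cA(X)=\cA(\cC,X)$ is the algebraic union of the algebras $\cA_{(a,b]}=\End(X^{b-a})$.
We write $\sigma$ for translation by one site to the right.
The \underline{bond} $b$ lies between the sites $b$ and $b+1$.
\end{definition}

\begin{definition}
A $*$-isomorphism of chains has \underline{spread} at most $s$ if it and its inverse enlarge supports by at most $s$ on each side.
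A \underline{QCA} is an automorphism of bounded spread.
A \underline{duality} is an isomorphism of bounded spread that commutes with $\sigma$.

A \underline{uniform layer} is a QCA $\prod_x\Ad\sigma^x(u)$, where $u$ is a local unitary whose translates commute.
A \underline{uniform circuit} is a finite product of uniform layers.
We write $\alpha\equiv\beta$ if $\alpha^{-1}\beta$ is a uniform circuit.
\end{definition}

Dualities conjugate uniform layers to uniform layers, so $\equiv$ respects composition.
Writing $u=e^{ih}$ shows that a uniform layer is the evolution under a translation-invariant commuting Hamiltonian.
Since $\cA(X^{\oplus l})=\cA(X)\otimes\bigotimes_\ZZ M_l(\CC)$, adding ancillas replaces $\alpha$ by $\alpha\otimes\id$.

For fusion $\cC$, the braided equivalence of \cite[Theorem C]{Jon24} sends $Z\in\cZ(\cC)$ to the completion of the bimodule
\begin{equation}\label{eq:dhr}
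\colim_I\cC(X^I,X^IZ).
\end{equation}
The connecting maps carry $Z$ to the right end by its half-braiding.
The formula also makes sense for multifusion $\cC$.
Transporting these bimodules along $\alpha$ defines $\DHR(\alpha)$.

\subsection{Elementary Dualities and Twists}
\begin{definition}
Let $MN$ and $NM$ be strong generators of two corners of a multifusion category.
Their chains are both the colimit of the endomorphism algebras of finite subwords of $\cdots M_0N_0M_1N_1\cdots$.
The site $x$ is $M_xN_x$ in the first chain and $N_xM_{x+1}$ in the second.
This identification is the \underline{elementary duality} $\epsilon_{M,N}:\cA(MN)\to\cA(NM)$.
\end{definition}

For example, $\epsilon_{X,1}=\sigma^{-1}$.
Kramers-Wannier duality is the case where $M=N$ is the noninvertible Ising object.
Different choices of unitaries $X\cong MN$ and $Y\cong NM$ differ by on-site uniform layers.
So, up to $\equiv$, the duality depends only on the isomorphism classes of $M$ and $N$.
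Grouping the word $\cdots R_1R_2SR_1R_2S\cdots$ in three ways gives
\begin{equation}\label{eq:triangle}
\epsilon_{R_2,SR_1}\circ\epsilon_{R_1,R_2S}\equiv\epsilon_{R_1R_2,S}.
\end{equation}

\begin{definition}
Let $\cL$ be an invertible object of the center, and obtain a word $W'$ by inserting copies of $\cL$ in a word $W$.
The half-braiding moves these copies to the left, so $f\mapsto1\otimes f$ is an isomorphism $\End(W)\to\End(W')$.
It is compatible with lengthening the word on either side.
Inserting one copy per site gives the \underline{twist} $\tau_\cL:\cA(X)\to\cA(\cL X)$.
\end{definition}

Twists are multiplicative in $\cL$, and they intertwine $\epsilon_{M,N}$ with $\epsilon_{M,\cL N}$.
Both definitions also make sense with infinitely many simple objects.

\begin{lemma}\label{lem:dhr}
On the bimodules \eqref{eq:dhr}, an elementary duality induces the canonical equivalence between the centers of the two corners. Twists and translations induce the identity.
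\end{lemma}
\begin{proof}
For an elementary duality, the two colimits run over cofinal families of subwords of one word.
They therefore agree, compatibly with tensor products.
This also covers $\sigma^{-1}=\epsilon_{X,1}$.
For a twist, the map $f\mapsto1\otimes f$ respects the connecting maps up to the double braiding of $Z$ with $\cL$, once for each site added on the right.
That double braiding is a monoidal automorphism of the identity functor.
We correct for it by a power depending on the right endpoint of $I$.
\end{proof}

\section{Decomposition of Dualities by Cuts}\label{sec:cuts}
Fix $\cA=\cA(\cC,X)$ and let $P=\cA_{(-\infty,0]}$.
A duality carries the half-line algebra of another chain to a subalgebra close to $P$.
We interpolate between the two and show that each intermediate algebra defines a chain.

\subsection{Half-Line Correspondences}
An $S$--$T$ \textit{correspondence} is a bimodule with a positive definite right $T$-valued inner product and a finite projective basis, on which $S$ acts by a unital $*$-representation.
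Bimodule maps between correspondences are automatically adjointable.
We attach an integer \textit{degree} to each correspondence.
Degrees add under tensor product, and we allow no maps between different degrees.

For $a\in\cC$ and $k\in\ZZ$, define a $P$--$P$ correspondence of degree $k$ by
\[
H_k(a)=\colim_m\cC(X^{m+k},X^ma),\qquad f\cdot\xi\cdot g=(f\otimes1_a)\xi g,\qquad\langle\xi,\eta\rangle=\xi^*\eta .
\]
The connecting maps add $1_X$ on the left.
For large $m$ there are $u_i:X^{m+k}\to X^ma$ with $\sum u_iu_i^*=1$, and they form a projective basis.
The next lemma is an algebraic form of the standard model of a finite depth subfactor.

\begin{lemma}\label{lem:model}
The maps $\xi\otimes\eta\mapsto(\xi\otimes1_b)\eta$ make $H$ a fully faithful tensor functor on $\cC\boxtimes\Hilb_\ZZ$.
Every sub-bimodule of $H_k(a)$ is $H_k(b)$ for a subobject $b\subseteq a$.
\end{lemma}
\begin{proof}
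The map $H_k(a)\otimes_PH_l(b)\to H_{k+l}(ab)$ preserves inner products.
It is onto because $\zeta=\sum(u_i\otimes1)(u_i^*\otimes1)\zeta$.

Let $\xi\in\cC(X^{m+k},X^ma)$, and let $b$ be the image of its mate $\hat\xi:\bar X^mX^{m+k}\to a$.
Then $\xi\in H_k(b)$.
Choose $t:b\to\bar X^mX^{m+k}$ such that $\hat\xi t$ is the inclusion of $b$.
For large $n$, choose $v_i:X^{n-m}\to X^n\bar X^m$ with $\sum v_iv_i^*=1$.
Every $\eta\in\cC(X^{n+k},X^nb)$ satisfies
\[
\eta=\sum_i f_i\cdot\xi\cdot g_i,\qquad f_i=(1\otimes\mathrm{ev})(v_i\otimes1_{X^m}),\qquad g_i=(v_i^*\otimes1)(1\otimes t)\eta .
\]
So $\xi$ generates $H_k(b)$, and the claim about sub-bimodules follows.
The functor $H_k$ is exact and kills no object, so it is faithful and reflects isomorphisms.
Applying the claim to the graph of a bimodule map shows that $H_k$ is full.
\end{proof}

Note that $H_1(X)$ is $\sigma P$, with $P$ acting by multiplication on the left and through $\sigma$ on the right.
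Similarly, $H_n(X^n)=\sigma^nP$.
Taking endomorphisms gives $P'\cap\sigma^nP=\cA_{(0,n]}$.

\subsection{Decomposition}
\begin{definition}
A \underline{cut} is a $*$-subalgebra $T\subseteq\cA$ with $T\subseteq\sigma T$ and $\sigma^{-N}P\subseteq T\subseteq\sigma^NP$ for some $N$.
Two cuts $S,T$ are \underline{adjacent} if $S\subseteq T\subseteq\sigma S$.
\end{definition}

For $S\subseteq T$, let $M_{ST}$ be $T$, viewed as an $S$--$T$ correspondence of degree $0$.
For $T\subseteq\sigma S$, let $\wt N_{TS}$ be $\sigma S$, viewed as a $T$--$S$ correspondence of degree $1$, with $S$ acting through $\sigma$.
Put $\wt X_T=\wt N_{TT}$.
Multiplication gives $M_{ST}M_{TU}\cong M_{SU}$ and $\wt X_SM_{ST}\cong M_{ST}\wt X_T$.
For adjacent cuts it gives
\begin{equation}\label{eq:fact}
\wt X_S\cong M_{ST}\wt N_{TS},\qquad\wt X_T\cong\wt N_{TS}M_{ST}.
\end{equation}

\begin{proposition}\label{prop:cuts}
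Consider a finite family of cuts that includes $P$.
There is a multifusion category $\cE=\bigoplus\cE_{ST}$ that contains the $M_{ST}$ and has $\cE_{PP}=\cC$.
There are strong generators $X_T\in\cE_{TT}$ and dualities $\iota_T:\cA(X_T)\to\cA$, with $X_P=X$ and $\iota_P=\id$, such that the following hold.
\begin{enumerate}
\item If $S,T$ are adjacent, then $\iota_T^{-1}\iota_S=\epsilon_{M_{ST},N_{TS}}$ for some $N_{TS}\in\cE_{TS}$.
\item Suppose that $T=\beta(\cA(Y)_{(-\infty,0]})$ for a duality $\beta:\cA(\cD,Y)\to\cA$. Then there are an equivalence $\cE_{TT}\simeq\cD$ and an invertible $\cL\in\cZ(\cD)$ with $X_T\cong\cL Y$ and $\beta=\iota_T\tau_\cL$.
\end{enumerate}
\end{proposition}
\begin{proof}
\textit{The category.}
Choose $B=\sigma^{-N}P$ so that all the cuts lie between $B$ and $\sigma^{2N}B$, and let $H^B$ be the functor of Lemma \ref{lem:model} for $B$.
Frobenius reciprocity identifies the $B$--$B$ bimodule $\sigma^{2N}B$ with $H^B_0(X^{2N}\bar X^{2N})$.
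The inner product is $E(x^*y)$, where $E$ is the partial trace.
By Lemma \ref{lem:model}, each cut $T$ is an orthogonal summand, so it has a finite basis for $E$.
Thus $T$, viewed as a $T$--$B$ correspondence, is dual to $M_{BT}$.
The multiplication $\bar M_{BT}M_{BT}\to T$ is onto, so it splits.

Let $\wt\cE_{ST}$ consist of the $S$--$T$ correspondences whose restriction to $B$ lies in the image of $H^B$.
By the splitting, these are the summands of the correspondences $\bar M_{BS}H^B_k(a)M_{BT}$.
They are closed under tensor products and duals, their morphism spaces are finite-dimensional, and there are finitely many simple objects in each degree.
This is the usual Q-system completion \cite{CHJP22}.
No nonzero central projection of $T$ kills $M_{BT}$, so $\wt\cE$ is indecomposable.
Its degree zero part $\cE$ is a multifusion category.
The restrictions of $M_{ST}$ and $\wt N_{TS}$ to $B$ are $T$ and $H^B_1(X)\otimes_BS$, so both lie in $\wt\cE$.

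Let $K$ be $\sigma^{2N}B$, viewed as a $T$--$B$ correspondence of degree $2N$.
Then $\wt X_T^{\,n+2N}\cong KH^B_n(X^n)M_{BT}$.
For every simple $c\in\wt\cE_{TT}$ we have $\bar Kc\bar M_{BT}\ne0$.
Hence, for large $n$, this power contains every simple object of its degree.
In particular, $\wt X_T$ generates $\wt\cE_{TT}$.

\textit{The chains.}
The power $\wt X_T^{\,n}$ is $\sigma^nT$, so $\End(\wt X_T^{\,n})=T'\cap\sigma^nT$.
Under this identification, $f\mapsto f\otimes1$ is the inclusion and $f\mapsto1\otimes f$ is $\sigma$.
We obtain an equivariant embedding $\wt\iota_T:\cA(\wt X_T)\to\cA$ that maps the algebra on $(a,b]$ onto $(\sigma^aT)'\cap\sigma^bT$.
This algebra contains $\cA_{(a+N,b-N]}$ and is contained in $\cA_{(a-N,b+N]}$.
So $\wt\iota_T$ is a duality.

Let $S,T$ be adjacent and $f\in\End(\wt X_S^{\,n})$.
The elementary duality of \eqref{eq:fact} sends $f$ to $1\otimes f\otimes1$ on the interval $(-1,n]$.
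This operator is left multiplication by $\sigma(f)$ on $\sigma^{n+1}T$, so $\wt\iota_T$ maps it to $f$.
Thus the elementary duality equals $\wt\iota_T^{\,-1}\wt\iota_S$.

\textit{The corners.}
In the situation of (2), transport the functor of Lemma \ref{lem:model} for $\cA(Y)$ along $\beta$.
We get a fully faithful functor $H'$ from $\cD\boxtimes\Hilb_\ZZ$ to $T$--$T$ correspondences, with $H_1'(Y)=\wt X_T$.
Its image is generated by $\wt X_T$, so it is $\wt\cE_{TT}$.
The isomorphism of chains induced by $H'$, followed by $\wt\iota_T$, is $\beta$.
The object $H'_1(1)$ is invertible and central in this corner, so it extends to an invertible $\theta_T\in\cZ(\wt\cE)$ of degree one.

Apply this first to $\beta=\id$, which gives $\cE_{PP}=\cC$ and an object $\theta=\theta_P$.
Put $X_T=\theta^{-1}\wt X_T$, $N_{TS}=\theta^{-1}\wt N_{TS}$ and $\iota_T=\wt\iota_T\tau_\theta$.
Then (1) holds because twists intertwine elementary dualities.
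Statement (2) holds with $\cL=\theta^{-1}\theta_T$, which has degree zero.
\end{proof}

\begin{theorem}\label{thm:decomp}
Let $\alpha:\cA(\cC,X)\to\cA(\cD,Y)$ be a duality of spread $s$.
There are a multifusion category $\cE$ with corners $\cC$ and $\cD$, an invertible $\cL\in\cZ(\cD)$, and factorizations in $\cE$
\[
X\cong M_1N_1,\quad N_1M_1\cong M_2N_2,\quad\dots,\quad N_{2s}M_{2s}\cong\cL Y,
\]
such that $\alpha=\sigma^s\circ\tau_\cL^{-1}\circ\epsilon_{M_{2s},N_{2s}}\circ\cdots\circ\epsilon_{M_1,N_1}$.
For fusion $\cC$ and $\cD$, the equivalence $\DHR(\alpha)$ is the one induced by $\cE$.
\end{theorem}
\begin{proof}
Let $Q=\alpha^{-1}(\cA(Y)_{(-\infty,0]})$, so that $\sigma^{-s}Q\subseteq P\subseteq\sigma^sQ$.
For $0\le j\le2s$, let $T_j=P\vee\sigma^{j-s}Q$ be the algebra generated by the two.
Then $T_0=P$ and $T_{2s}=\sigma^sQ$, and
\[
T_j\subseteq T_{j+1}\subseteq\sigma P\vee\sigma^{j+1-s}Q=\sigma T_j .
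\]
Apply Proposition \ref{prop:cuts} with $\beta=\alpha^{-1}\sigma^s$, and then Lemma \ref{lem:dhr}.
\end{proof}

Conversely, every such sequence of factorizations gives a duality.
Together with \eqref{eq:trace}, the theorem sharpens the obstruction of \cite{Ike25}: all circumferences occur, and one anyon serves for all of them.

\begin{corollary}\label{cor:obstruction}
For fusion $\cC$ and $\cD$, we have $\DHR(\alpha)(\sI(X^k))\cong\cL^k\,\sI(Y^k)$ for every $k\ge1$.
\end{corollary}

\begin{example}
A primitive nonnegative integer matrix is a strong generator of a multifusion category with trivial center.
By Theorem \ref{thm:decomp}, two such chains are dual exactly when the matrices are strong shift equivalent (compare \cite{BD26}).
Kim and Roush found primitive matrices that are shift equivalent but not strong shift equivalent \cite{KR99}.
Their chains have periodic Hilbert spaces of equal dimensions, and they become dual after blocking any large number of sites.
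Yet they are not dual.
\end{example}

\section{Positive Matrices over a Fusion Ring}\label{sec:matrices}
Fix a multifusion category $\cE$ and let $\Lambda=K_0(\cE)\otimes\QQ$, a semisimple algebra.
The rows and columns of our matrices are labeled by simple summands $1_i$ of the unit, with repetitions allowed.
An entry in a row $1_i$ and a column $1_j$ lies in $1_i\Lambda1_j$.
Matrices are rational unless we say that they are real.

We write $A\ge0$ if all coefficients of simple objects are nonnegative.
We write $A>0$, and call $A$ \textit{positive}, if they are all positive.
If $A>0$ and $B\ge0$ has no zero column, then $AB>0$, and similarly on the other side.
Nonnegative integer matrices are the classes of objects in amplifications of $\cE$, and the positive ones are the classes of full objects.

For a square matrix $A$, let $f_A$ be its Fitting idempotent.
Thus $A$ is invertible on the range of $f_A$, the \textit{nonsingular part}, and nilpotent on the complement.
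Two matrices are \textit{shift equivalent} if their nonsingular parts are isomorphic.

\subsection{The Groupoid of Factorizations}
\begin{definition}[after \cite{Wag90}]
The objects of the groupoid $\cG$ are the square matrices $A\ge0$ that have a positive power.
Its generators are $[R,S]:RS\to SR$ with $R,S\ge0$.
Composing from left to right, its relations are the triangles
\[
[R_1,R_2S]\,[R_2,SR_1]=[R_1R_2,S].
\]
The \underline{holonomy} of $[R,S]$ is the isomorphism $f_{RS}R$ of nonsingular parts. It extends multiplicatively to $\cG$.
\end{definition}

Put $\varsigma_A=[A,1]$.
The triangles give $[R,S][S,R]=\varsigma_{RS}$.
Hence $\varsigma$ commutes with every generator.

\begin{lemma}\label{lem:realize}
A path in $\cG$ between integer matrices gives, after adding ancillas, a product of elementary dualities and their inverses between the corresponding chains.
If a loop of integer generators is trivial in $\cG$, then its duality becomes a uniform circuit after adding ancillas.
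\end{lemma}
\begin{proof}
Only finitely many matrices occur in the path, or in the triangles that contract the loop.
Let $q$ be a common denominator.
Assign the chain $\cA(q^3A)$ to $A$, and the duality $\epsilon_{qR,q^2S}$ to $[R,S]$.
This proves the first claim.

Let $\kappa=\epsilon_{q1,q^2A}$.
By \eqref{eq:triangle},
\[
\kappa\,\epsilon_{qR,q^2S}\equiv\epsilon_{q^2R,qS}\equiv\epsilon_{qR,q^2S}\,\kappa,\qquad
\epsilon_{qR_2,q^2SR_1}\,\epsilon_{qR_1,q^2R_2S}\equiv\epsilon_{q^2R_1R_2,qS}.
\]
So the dualities $\kappa^{-1}\epsilon_{qR,q^2S}$ satisfy the triangles up to $\equiv$.
For integer $R$ and $S$, we have $\epsilon_{qR,q^2S}\equiv\epsilon_{R,S}\otimes\epsilon_{\CC^q,\CC^{q^2}}$ and $\kappa\equiv\id\otimes\epsilon_{\CC^q,\CC^{q^2}}$.
Hence $\kappa^{-1}\epsilon_{qR,q^2S}\equiv\epsilon_{R,S}\otimes\id$.
\end{proof}

The rest of this section proves the following.

\begin{theorem}\label{thm:matrix}
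\begin{enumerate}
\item Positive shift equivalent matrices are connected in $\cG$.
\item Let $\gamma$ be a loop made of generators $[R,S]$ with $S>0$ and of their inverses. If $\gamma$ has trivial holonomy, then it is trivial in $\cG$.
\end{enumerate}
\end{theorem}

We treat both parts at once by deforming loops.

\begin{definition}
Consider a family $\rho=(R_j,S_j)_{j\in\ZZ/n}$ with $A_j:=R_jS_j=S_{j-1}R_{j-1}$.
View it as a quiver representation, with arrows $R_j:j\to j+1$ and $S_j:j+1\to j$.
Write $\rho_e$ for the matrix of an arrow $e:v\to v'$.
The idempotents $f_{A_j}$ split $\rho$ into a nonsingular part and a singular part.
We call $\rho$ a \underline{cycle} if all sufficiently long products of arrows vanish on the singular part.

Two positive cycles are \underline{linked} if $\rho_e=G_vH_e$ and $\rho'_e=H_eG_{v'}$, where $G_v,H_e\ge0$ and each $G_v$ is left invertible.
We write $\sim$ for the equivalence relation that this generates.
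\end{definition}

A positive cycle defines the loop $[\rho]=\prod_j[R_j,S_j]$ in $\cG$.

\begin{lemma}\label{lem:ladder}
If $\rho\sim\rho'$, then $A_0$ and $A_0'$ are joined by a path that conjugates $[\rho]$ to $[\rho']$.
\end{lemma}
\begin{proof}
Let the cycles be linked, with $R_j=G_jH_j$ and $S_j=G_{j+1}H_j'$.
Put $F_j=H_jG_{j+1}H'_j$, so that $[G_j,F_j]:A_j\to A_j'$.
Left invertibility gives $F_{j+1}=H'_jG_jH_j$.
With $\delta=[H_j,G_{j+1}H_j'G_j]$, two triangles give
\[
[G_j,F_j]\,\delta=[R_j,S_j],\qquad\delta\,[G_{j+1},F_{j+1}]=[R_j',S_j'].
\]
So each square between the two loops commutes.
\end{proof}

\begin{proposition}\label{prop:cycles}
Positive cycles of the same length with isomorphic nonsingular parts are equivalent.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:matrix}, assuming Proposition \ref{prop:cycles}]
Let $A>0$, and let $G=1+\eta A$ with $\eta>0$ small.
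The pairs $(G,AG^{-1})$ and $(AG^{-1},G)$ form a positive cycle $\rho_A$ with $[\rho_A]=\varsigma_A$.
If $A$ and $B$ are shift equivalent, then $\rho_A$ and $\rho_B$, formed with the same $\eta$, have isomorphic nonsingular parts.
This proves (1).

For (2), let $\gamma$ have length $t$ and base point $A$.
All its vertices are positive.
For a generator $[R,S]$ with $S>0$, take $G=1+\eta Z$ with $Z>0$ and $\eta$ small.
A triangle gives
\[
[R,S]=[G,RSG^{-1}]^{-1}\,[GR,SG^{-1}],
\]
and the four matrices on the right are positive.
Also $[R',S']^{-1}=\varsigma^{-1}[S',R']$.
So $\gamma\varsigma^t$ is a product of $2t$ generators with positive entries.
Append $\rho_A$, and call the resulting family $\rho$.

A long path in the quiver either backtracks many times or winds around many times.
In both cases its matrix contains a high power of some $A_j$.
Thus $\rho$ is a cycle, with $[\rho]=\gamma\varsigma^{t+1}$.
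Using the $R_j$ to identify successive vertices, we see that the nonsingular part of a cycle is determined by its length, by $A_0$, and by its holonomy.
So $\rho$ is equivalent to $\rho_A$ repeated $t+1$ times.
By Lemma \ref{lem:ladder}, $\gamma\varsigma^{t+1}$ is conjugate to $\varsigma^{t+1}$, and $\gamma$ is trivial.
\end{proof}

\subsection{Deformation of Positive Cycles}
For a family $G=(G_v)$ of invertible matrices, write $\rho^G_e=G_v^{-1}\rho_eG_{v'}$.
The next two lemmas adapt the Path Theorem and the Splitting Lemma of \cite{BKR13}.

\begin{lemma}\label{lem:path}
Let $\rho$ be a cycle, and let $G(\tau)$, $0\le\tau\le1$, be a continuous path of real invertible families with rational endpoints.
If every $\rho^{G(\tau)}$ is positive, then $\rho^{G(0)}\sim\rho^{G(1)}$.
\end{lemma}
\begin{proof}
By compactness and the density of rational families, it suffices to compare a positive cycle $\rho$ with $\rho^G$ for rational $G$ near $1$, with a bound that is locally uniform in $\rho$.
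Take $G'=1+\eta Z$ with $Z>0$ and $\eta$ small.
If $G$ is close enough to $1$, then $GG'\ge0$.
The positive matrices $H_e=(G_vG_v')^{-1}\rho_e$ link $\rho$ to $\rho^{GG'}$.
In the same way, $G'$ links $\rho^G$ to $\rho^{GG'}$.
\end{proof}

\begin{lemma}\label{lem:stab}
Let $\rho$ be a positive cycle, and let $\nu$ be a cycle with zero nonsingular part.
For a suitable zero cycle $0$, some conjugate of $\rho\oplus\nu\oplus0$ is positive and equivalent to $\rho$.
If $\nu$ is itself zero, no further summand is needed, and the conjugating matrices are products of block unipotent matrices.
\end{lemma}
\begin{proof}
First consider a cycle of the form $\left(\begin{smallmatrix}\rho_e&Y_e\\0&0\end{smallmatrix}\right)$.
Conjugating by $\left(\begin{smallmatrix}1&Z_v\\0&1\end{smallmatrix}\right)$ replaces $Y_e$ by $Y_e+\rho_eZ_{v'}$, so we may assume $Y_e>0$.
Take $Z'_v>0$ and $\eta$ small, and put
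\[
G_v=\begin{pmatrix}1\\ \eta Z'_v\end{pmatrix},\qquad H_e=\begin{pmatrix}\rho_e-\eta Y_eZ'_{v'}&Y_e\end{pmatrix}.
\]
Then $H_eG_{v'}=\rho_e$.
The cycle $G_vH_e$ is positive, and it is the conjugate of the given one by $\left(\begin{smallmatrix}1&0\\-\eta Z'_v&1\end{smallmatrix}\right)$.
This proves the last claim.

In general, split the filtration of $\nu$ by the images of paths of length $0,1,2,\dots$.
Since $\Lambda$ is semisimple, this gives idempotents $p_1,\dots,p_t$ at each vertex with $p_a\nu_ep_b=0$ unless $a<b$.
The cycle with blocks $p_a\nu_ep_b$ is strictly upper triangular and conjugate to $\nu\oplus0$.
Its direct sum with $\rho$ is obtained from $\rho$ by $t$ extensions of the form above.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cycles}]
\textit{Step 1: conjugate cycles.}
Let $\nu$ and $\nu'$ be obtained from $\rho$ and $\rho'$ by setting the nonsingular parts to zero.
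Then $\rho\oplus\nu'$ and $\rho'\oplus\nu$ are conjugate.
By Lemma \ref{lem:stab}, we may assume $\rho'=\rho^U$.
Now add a zero cycle of the same size to both, and replace $U$ by $U\oplus U^{-1}$, which is a product of block unipotent matrices.
By the last claim of that lemma, we may assume that $U$ and $-U$ lie in the identity component of the real invertible families.

\textit{Step 2: the Perron part.}
Let $d$ be the Frobenius-Perron dimension, applied entrywise.
Let $\reg_{ij}$ be the multiple of $\sum_{a\in1_i\cE1_j}d(a)a$ that has dimension one, the sum running over simple objects.
Multiplying $\reg$ by $x$ on either side multiplies it by $d(x)$.
So the real matrices $Z\reg$, with $Z$ an ordinary matrix, form a direct factor, and $d$ is the projection onto it.

Let $r_v$ and $l_v$ be the right and left Perron vectors of $d(A_v)$, with $l_vr_v=1$.
The idempotents $E_v=r_vl_v\reg$ satisfy $E_v\rho_e=\rho_eE_{v'}>0$.
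Put $\rho^\circ_e=(1-E_v)\rho_e$.
Call a real invertible family $D$ a \textit{frame} if $d(D_v)^{-1}r_v>0$ and $l_vd(D_v)>0$ for all $v$.
Since $\rho^U$ is positive, one of $\pm U$ is a frame, and we may assume that $U$ is.

There is a path of frames from $1$ to $U$.
Indeed, only the factor $d(D_v)\in GL_n^+(\RR)$ is constrained, and here $n\ge2$.
Its allowed values form a fiber bundle over the contractible set of positive pairs $(r,l)$ with $lr=1$.
The fiber $GL^+_{n-1}(\RR)$ is connected.

For frames $D$ and $D'$, the matrix $D_v^{-1}E_v\rho_eD'_{v'}$ is positive.
Let $w(D,D')$ be the least $w\ge0$ such that
\[
D_v^{-1}(wE_v\rho_e+\rho_e^\circ)D'_{v'}\ge0\qquad\text{for all }e .
\]
Both $w(1,1)$ and $w(U,U)$ are less than $1$.
Choose rational numbers $0<w<\kappa<\mu<1$ with $w$ at least as large as both.
Let $W\ge1$ bound $w(D,D')$ for all $D,D'$ on the path, and choose $\ell$ with $(\kappa/w)^{\ell-1}\ge(W/\kappa)^2$.

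\textit{Step 3: an ancilla.}
For $0\le t<1$, let $K_t$ be the stochastic matrix on $\{0,\dots,\ell\}$ that moves from $i$ to $0$ with probability $t$, and to $\min(i+1,\ell)$ with probability $1-t$.
We call these transitions \textit{edges}.
The rows of the projection $\pi_t=K_t^\ell$ are all equal, and they are positive for $t>0$.
For $0<\lambda\le1$ and $\Delta=\mathrm{diag}(\delta_i)$ with $\delta_i>0$, put
\[
K(t,\lambda,\Delta)=\Delta^{-1}(\lambda K_t+(1-\lambda)\pi_t)\Delta .
\]
This matrix equals $g^{-1}K_*g$, where $K_*$ is the direct sum of $(1)$ and a nilpotent Jordan block of size $\ell$.
Using the Jordan basis generated by $\Delta^{-1}\mathbf1$ and $\Delta^{-1}(1-\pi_t)e_{\ell-1}$, we take $g$ continuous in the parameters and rational at rational parameters.

Let $K^\circ=K(\frac12,\mu,1)$, a positive matrix.
Its last two rows are equal, and merging these two states gives the same matrix for $\ell-1$.
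Tensoring this factorization with $\rho$ gives a link.
Repeating it, we get $K^\circ\otimes\rho\sim\rho$, and likewise for $\rho'$.

Take two matrices $\wt K=\wt g^{-1}K_*\wt g$ and $K=g^{-1}K_*g$ from the family, and frames $D_0,\dots,D_\ell$.
Conjugate $K_*\otimes\rho$ by
\[
G_v=\big(\wt g\otimes E_v+g\otimes(1-E_v)\big)\,\mathrm{diag}(D_{0,v},\dots,D_{\ell,v}).
\]
The $(i,j)$ block of the result is $D_{i,v}^{-1}(\wt K_{ij}E_v\rho_e+K_{ij}\rho^\circ_e)D_{j,v'}$.
So the result is positive whenever
\begin{equation}\label{eq:pos}
\wt K_{ij}>w(D_i,D_j)K_{ij}\qquad\text{for all }i,j .
\end{equation}
If $\wt K=K=K^\circ$, the result is $K^\circ\otimes\rho$ when all frames are $1$, and $K^\circ\otimes\rho'$ when all frames are $U$.
In both cases $G$ is rational.
By Lemma \ref{lem:path}, it remains to join these two points without violating \eqref{eq:pos}.

\textit{Step 4: the path.}
Keep all frames equal to $1$ and $\wt K=K^\circ$, and move $K$ to $K_{1/2}$ by raising $\lambda$ from $\mu$ to $1$.
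Condition \eqref{eq:pos} holds because $\mu>w\lambda$ and $1-\mu>w(1-\lambda)$.

From now on take $K=\Delta^{-1}K_t\Delta$ and $\wt K=K(\wt t,\mu,1)$, where $\mu\wt t=\kappa t+(\mu-\kappa)/2$.
Then
\[
\wt K=\kappa K_t+(\mu-\kappa)K_{1/2}+(1-\mu)\pi_{\wt t},
\]
so the entries of $\wt K-\kappa K_t$ are at least some $c>0$ that does not depend on $t$.
Hence \eqref{eq:pos} holds if each edge satisfies
\begin{equation}\label{eq:edge}
w(D_i,D_j)\,\delta_j/\delta_i\le\kappa\qquad\text{or}\qquad WK_{ij}<c .
\end{equation}
We make four moves.
\begin{enumerate}
\item Lower $t$ to $0$, so that the edges into $0$ have weight zero.
Set $\delta_i=\eta^i$ and lower $\eta$ from $1$ to $\kappa/W$.
The first inequality in \eqref{eq:edge} now holds on the edges $(i,i+1)$ for all frames on the path.
Move $D_0,\dots,D_{\ell-1}$ to $U$.
\item Move $\log\Delta$ linearly to the point where $\delta_i=(\kappa/w)^i$ for $i<\ell$ and $\delta_\ell=W/\kappa$.
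At this point the first inequality holds on every edge, by the choice of $\ell$.
On the edges of nonzero weight it holds throughout the move, by convexity.
Raise $t$ until $W(1-t)<c$.
\item Move $D_\ell$ to $U$.
The edges $(\ell-1,\ell)$ and $(\ell,0)$ satisfy the first inequality for all frames on the path.
The edge $(\ell,\ell)$ satisfies the second.
\item All frames are now $U$.
Move $\log\Delta$ linearly to $0$, and then move $t$ to $\frac12$.
The first inequality holds throughout.
\end{enumerate}
Finally, lower $\lambda$ to $\mu$ in $K$, as at the start.
\end{proof}

\section{Fusion Spin Chains with Ancillas}
From now on, $\cC$ and $\cD$ are fusion categories.

\subsection{Implementability of Braided Equivalences}\label{sec:exist}
\begin{theorem}\label{thm:exist}
Let $X\in\cC$ and $Y\in\cD$ be full.
Let $F:\cZ(\cC)\to\cZ(\cD)$ be a braided equivalence with Morita context $\cE$.
The following are equivalent.
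\begin{enumerate}
\item For some $l$, there is a duality $\alpha:\cA(X^{\oplus l})\to\cA(Y^{\oplus l})$ with $\DHR(\alpha)\cong F$.
\item For some invertible $\cL\in\cZ(\cD)$, the classes $[X]$ and $[\cL Y]$ are shift equivalent over $K_0(\cE)\otimes\QQ$.
\end{enumerate}
Suppose that $[X]$ and $[Y]$ are diagonalizable in the complex fusion algebras, as happens for self-dual objects and for commutative fusion rules.
Then these conditions are also equivalent to the following.
\begin{enumerate}
\item[3.] For some invertible $\cL\in\cZ(\cD)$, we have $F(\sI(X^k))\cong\cL^k\,\sI(Y^k)$ for all $k\ge1$.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (1) and apply Theorem \ref{thm:decomp}.
The corners $\cC$ and $\cD$ span a Morita context that induces $F$, so it is equivalent to $\cE$.
The holonomy of the sequence of factorizations gives (2).
Conversely, (2) gives a path from $[X]$ to $[\cL Y]$ by Theorem \ref{thm:matrix}(1).
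Realize it by Lemma \ref{lem:realize} and compose with $\tau_\cL^{-1}$.
By Lemma \ref{lem:dhr}, the resulting duality induces $F$.

Corollary \ref{cor:obstruction} shows that (1) implies (3).
Assume (3), and put $x=[X]$ and $y=[\cL Y]$ in $K_0(\cE)\otimes\CC$.
By \eqref{eq:trace}, $\sum_aax^k\bar a=\sum_aay^k\bar a$, where $a$ runs over the simple objects of $\cE$.
The element $\sum_a\bar aa$ is the class of a central object, and it is at least $1$ in this C*-algebra.
It therefore acts by a positive scalar in each irreducible representation.
Taking traces gives $\chi(x^k)=\chi(y^k)$ for every irreducible character $\chi$ and every $k\ge1$.
Since $[\cL]$ is central and has finite order, both $x$ and $y$ are diagonalizable.
So they are conjugate over $\CC$, and hence over $\QQ$.
This gives (2).
\end{proof}

\begin{corollary}\label{cor:comm}
Let $\cC$ have commutative fusion rules, and let $X$ be full.
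A braided autoequivalence $F$ of $\cZ(\cC)$ is implemented by a translation-invariant QCA, after adding ancillas, if and only if $F(\sI(X))\cong\cL\,\sI(X)$ for some invertible $\cL$.
\end{corollary}
\begin{proof}
In an irreducible representation of $K_0(\cE)\otimes\CC$, each corner acts irreducibly on the range of its unit.
That range has dimension at most one.
Hence $\chi(x^k)=\chi(x)^k$ and $\chi(y^k)=\chi(y)^k$, and the proof above needs only $k=1$.
\end{proof}

\begin{example}
Let $\cC=\mathrm{Rep}(A)$ with $A$ finite abelian, and let $X=\bigoplus n_\chi\chi$ with all $n_\chi>0$.
The anyon $(a,\chi)\in A\times\widehat A$ occurs in $\sI(X)$ with multiplicity $n_\chi$.
So $F$ is implemented with ancillas exactly when it carries the function $(a,\chi)\mapsto n_\chi$ to one of its translates.
\end{example}

\begin{example}
Some nontrivial braided autoequivalences fix every anyon up to isomorphism \cite{Dav14}.
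They satisfy (3) with $\cL=1$.
So they are implemented, with ancillas, on every chain whose spin is full and diagonalizable.
\end{example}

\subsection{Uniform Circuits}\label{sec:circuit}
Let $\alpha$ be a translation-invariant QCA that is a finite-depth circuit.
The gates need not be translation-invariant.
Deleting the gates that are not supported in $(-\infty,0]$ gives a QCA $\alpha_0$.
The automorphism $\lambda=\sigma\alpha_0\sigma^{-1}\alpha_0^{-1}$ acts trivially outside a finite interval.
Truncating at another bond moves that interval and changes $\lambda$ by an inner automorphism.
So $\lambda$ defines an invertible DHR bimodule, which we call the \textit{charge} of $\alpha$.

Another circuit for $\alpha$ multiplies $\alpha_0$ by an automorphism $\lambda'$ of the same kind, and replaces $\lambda$ by $\sigma\lambda'\sigma^{-1}\lambda\lambda'^{-1}$.
Since $\sigma$ acts trivially on $\cZ(\cC)$, the charge is well defined.
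By algebraic Haag duality \cite{Jon24}, it is trivial exactly when $\lambda=\Ad v$ for a local unitary $v$.
For instance, on the spin-flip symmetric chain, conjugation at every site by a Pauli matrix that is odd under the flip has nontrivial charge.

\begin{theorem}\label{thm:circuit}
Let $X$ be full, and let $\alpha$ be a translation-invariant QCA of $\cA(X)$ that is a finite-depth circuit.
Then $\alpha\otimes\id$ is a uniform circuit on $\cA(X^{\oplus l})$ for some $l$ if and only if the charge of $\alpha$ is trivial.
\end{theorem}

On a qudit chain there are no anyons.
The GNVW index is multiplicative and unchanged by ancillas, and it equals one exactly on finite-depth circuits \cite{GNVW12}.
The theorem therefore gives the following.

\begin{corollary}\label{cor:gnvw}
Two translation-invariant QCA on a qudit chain have the same GNVW index if and only if they differ by a uniform circuit after adding ancillas.
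In that case, they are joined by a path of translation-invariant QCA of uniformly bounded spread.
\end{corollary}

We would like to apply Theorem \ref{thm:matrix}(2) to the loop from Theorem \ref{thm:decomp}, but the objects $N_j$ need not be full.
We first factor $\alpha\otimes\id$ into QCA that each ignore one value of the ancilla.
We then use that value to make the $N_j$ full.
Throughout, we keep track of a QCA by unitaries on finite intervals.

\begin{definition}
A \underline{splitting} of radius $r$ is a family of unitaries $U_I\in\cA_I$, with $U_{I+1}=\sigma(U_I)$, that has the following property.
For $a<b<c$, the \underline{gluing unitary} $U_{(a,c]}U_{(a,b]}^*U_{(b,c]}^*$ lies in $\cA_{(b-r,b+r]}$ and depends only on $b$, $\max(a,b-r)$ and $\min(c,b+r)$.
\end{definition}

Dividing $I$ at bonds $2r$ apart writes $U_I$ as a circuit of depth two, and we may place these bonds where we like.
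So $\Ad U_I$ and its inverse have bounded spread, and their action on an operator depends only on the nearby part of $I$.
It follows that $\lim_I\Ad U_I$ is a translation-invariant QCA, which we call \textit{split}.
It also follows that products and adjoints of splittings are splittings.

\begin{lemma}\label{lem:close}
Let $\beta$ be a split QCA of $\cA(X)$, and put $Q=\beta(P)$.
Suppose that $P$ and $Q$ are joined by a sequence of cuts in which consecutive cuts are adjacent, in either order, and all the objects $N_{TS}$ are full.
If $X$ is full, then $\beta$ becomes a uniform circuit after adding ancillas.
\end{lemma}
\begin{proof}
Let $g$ be the gluing unitary at the bond $0$ between two long intervals.
Then $\beta|_P=\Ad g\circ\beta_-$, where $\beta_-=\lim_m\Ad U_{(-m,0]}$ is an automorphism of $P$.
Apply Proposition \ref{prop:cuts} to the given cuts and to a cut $T_\infty=\sigma^NP$ that contains all of them and $g$.
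Let $W$ be $Q$, viewed as a $P$--$Q$ correspondence through $\Ad g$.
It is invertible, and left multiplication by $g$ gives $M_{PT_\infty}\cong WM_{QT_\infty}$.
In particular, $W\in\cE_{PQ}$.

For $\xi\in H_k(a)$ and large $m$, consider $(U_{(-m,0]}\otimes1_a)\,\xi\,U_{(-m-k,0]}^*$.
This does not depend on $m$.
Indeed, divide the two unitaries at the same distance from the left end, far to the left of $\xi$; the two left pieces are equal and cancel.
The formula thus defines a monoidal natural unitary from $H$ to its twist by $\beta_-$.
Consequently the functor $H'$, obtained by transporting $H$ along $\beta$, is monoidally isomorphic to $W^{-1}H(\cdot)W$.
Isomorphic functors induce the same map of chains up to an on-site unitary.
Hence
\[
\beta\equiv\iota_Q\circ\epsilon_{W,W^{-1}X}.
\]

The sequence of cuts gives a path $\gamma$ in $\cG$ whose duality is $\iota_Q^{-1}$.
The objects $M_{ST}$ are multiplicative, so the holonomy $h$ of $\gamma$ satisfies
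\[
h\,[M_{QT_\infty}]=f_X[M_{PT_\infty}]=f_X[W][M_{QT_\infty}].
\]
Since $T_\infty\subseteq\sigma^nQ$ for some $n$, the object $M_{QT_\infty}$ is a left factor of $X_Q^n$, and we may cancel it on the nonsingular part.
So the loop $[W,W^{-1}X]\,\gamma^{-1}$ has trivial holonomy.
Apply Theorem \ref{thm:matrix}(2) and Lemma \ref{lem:realize}.
\end{proof}

We call the standard basis vectors of an ancilla $\CC^m$ \textit{letters}.

\begin{lemma}\label{lem:cover}
Let $\alpha$ have a splitting $U$ of radius $r$ that is trivial on single sites, and let $m=2r+1$.
On $\cA(X\otimes\CC^m)$ we have $\alpha\otimes\id=\beta_1\cdots\beta_m$, where $\beta_i$ has a splitting
\[
V_I=\sum_\omega(\cdots g_{b+1}g_bg_{b-1}\cdots)\otimes|\omega\rangle\langle\omega| .
\]
Here $\omega$ runs over the words of letters on $I$, and the gates $g_b$ have the following properties.
\begin{enumerate}
\item A translation-invariant rule determines $g_b$ from the letters and the endpoints of $I$ within distance $2r$ of the bond $b$.
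\item The gate $g_b$ is supported in $(b-r,b+r]$. It is trivial unless this window lies in $I$ and avoids the letter $i$.
\item Products of consecutive gates have uniformly bounded spread, and their action on an operator depends only on the nearby data.
\end{enumerate}
\end{lemma}
\begin{proof}
For a set $\Sigma$ of bonds, let $U_I(\Sigma)$ be the product of the $U_J$ over the pieces $J$ into which $\Sigma$ divides $I$.
Removing a bond from $\Sigma$ multiplies $U_I(\Sigma)$ on the left by a gluing unitary.

Let $\Sigma_i(\omega)$ consist of the bonds $b$ whose window $(b-r,b+r]$ either leaves $I$ or omits one of the letters $1,\dots,i$.
For each $i$, the unitaries $\sum_\omega U_I(\Sigma_i(\omega))\otimes|\omega\rangle\langle\omega|$ form a splitting, because dividing $I$ changes $\Sigma_i$ only near the division.
For $i=0$, this splitting gives $\alpha\otimes\id$.
For $i=m$ it is trivial, because a window of $2r$ sites omits some letter.

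Define the splitting of $\beta_i$ by $U_I(\Sigma_{i-1})U_I(\Sigma_i)^*$.
Removing the bonds of $\Sigma_i\setminus\Sigma_{i-1}$ from left to right gives the gates $g_b$, with properties (1) and (2).
A product of consecutive gates has the form $U_I(\Sigma)U_I(\Sigma')^*$, which gives (3).
\end{proof}

\begin{lemma}\label{lem:idle}
If $X$ is full, then each $\beta_i$ becomes a uniform circuit after adding ancillas.
\end{lemma}
\begin{proof}
\textit{Step 1: long sites.}
Let $s$ be a radius for $V$, and put $k=2s$ and $x=[X]$.
For a small rational $\eta>0$, put
\[
y=mx-\eta x^{2k+1},\qquad z=\eta x\,(m-\eta x^{2k})^{-2k}.
\]
Then $\eta x^{2k+1}<x$, the Neumann series shows that $z>0$, and $y^kzy^k=\eta x^{2k+1}$.
Choose integers $p$ and $q$ so that $py$ and $qp^{1-2k}z$ are the classes of objects $Y$ and $Z$.
We realize $Y$ inside $X\otimes\CC^m\otimes\CC^p$ by removing a subobject from the summand with letter $i$.
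Then
\[
Y^+:=X\otimes\CC^{m}\otimes\CC^p\otimes\CC^q\cong(Y\otimes\CC^q)\oplus Y^kZY^k,
\]
and the second summand has the letter $i$.
Call a site \textit{short} or \textit{long} according to the summand.

By Lemma \ref{lem:cover}(2), $V\otimes1$ commutes with the projection onto $Y$ at each site.
So it restricts to a splitting $V^Y$ of $\cA(Y)$.
Once the short and long sites are specified, an interval of $\cA(Y^+)$ is a word in $Y$ and $Z$, tensored with copies of $\CC^q$.
Call a maximal subword of $Y$'s a \textit{string}.
Let $\wt V_I$ act by $V^Y$ on each string.
Every bond between sites lies inside a string, so $\wt V$ is a splitting.
Let $\wt\beta$ be its QCA.

\textit{Step 2: $\wt\beta\equiv\beta_i\otimes\id$.}
Both $\wt V_I$ and $V_I\otimes1$ are diagonal in the types of the sites and in the letters of all the $Y$'s.
Fix these classical data.
Then both unitaries are tensor products, over the strings, of ordered products of gates.
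Their gates agree at distance more than $2r$ from the long sites.

Consider a string longer than a fixed large constant.
On it the two unitaries are $\wt G_+G\wt G_-$ and $G_+GG_-$, where $G$ is the product of the common gates and the other factors lie near the two ends.
By Lemma \ref{lem:cover}(3), $D_-=G\wt G_-G_-^*G^*$ is supported near the left end and determined by the data there.
So the ratio of the two unitaries is $D_+D_-$, with $D_+=\wt G_+G_+^*$ supported near the right end.
On a shorter string, let $D_-$ be the whole ratio and let $D_+=1$.

Define $u$ to be trivial when the site $0$ is short.
When it is long, let $u$ act by $D_+$ on the string to its left and by $D_-$ on the string to its right.
This is a local unitary that is diagonal in the classical data.
For fixed data its translates have disjoint supports, so they commute.
The uniform layer of $u$ is $\wt\beta\circ(\beta_i\otimes\id)^{-1}$.

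\textit{Step 3: cuts.}
Every bond has at least $k$ copies of $Y$ on each side.
For $|j|\le k$, let $P^{(j)}$ be the cut obtained by moving the bond $0$ to the right by $j$ copies of $Y$.
It is the half-line algebra of the chain with spin
\[
(Y\otimes\CC^q)\oplus Y^{k-j}ZY^{k+j}.
\]
Consecutive spins in this list are related by an elementary duality with $M=Y$.
So $P^{(j)}$ and $P^{(j+1)}$ are adjacent, and $P^{(0)}=P$.

For $|j|\le s$, put $Q^{(j)}=\wt\beta(P^{(j)})$.
Dividing the string at the position $j$ shows that $Q^{(j)}$ is the conjugate of $P^{(j)}$ by a gluing unitary of $V^Y$.
Hence $P^{(j-s)}\subseteq Q^{(j)}\subseteq P^{(j+s)}$.
As in Theorem \ref{thm:decomp}, consecutive cuts are adjacent in the sequence
\[
P=P\vee Q^{(-s)}\subseteq\cdots\subseteq P\vee Q^{(s)}=Q^{(s)}\supseteq\cdots\supseteq Q^{(0)}=\wt\beta(P).
\]
All these cuts lie between $P_-=P^{(-k)}$ and $P_+=P^{(k)}$.

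\textit{Step 4: fullness.}
Let $S\subseteq T$ be adjacent cuts between $P_-$ and $P_+$.
We show that $N_{TS}$ is full.
Let $e$ be the projection on which the site $1$ is long.
On its range, the cut $P_+$ lies just to the left of the $Z$ in that site, and $\sigma P_-$ lies just to its right.
So $e$ commutes with $P_+$, and $eP_+\subseteq\sigma P_-$.
The summand $e\,\sigma S$ of $\wt N_{TS}$ therefore factors as
\[
e\,\sigma S\cong M_{TP_+}\otimes(e\,\sigma P_-)\otimes M_{P_-S}.
\]
Let $\Gamma$ and $\Gamma'$ run over long words that start at a common point and end at $P_+$ and at $\sigma P_-$, respectively.
Let $H$ be the functor of Lemma \ref{lem:model} at $P_+$.
As in that lemma,
\[
e\,\sigma P_-=\colim\cC(\Gamma',\Gamma Z)\cong H_0(Z)\otimes\colim\cC(\Gamma',\Gamma).
\]
The last factor is nonzero, and it lies in $\wt\cE$ because $1\subseteq Z$.
Since $Z$ is full, $e\,\sigma P_-$ contains every simple object of its degree.
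No nonzero central projection of $T$ or $S$ kills the outer factors $M_{TP_+}$ and $M_{P_-S}$, so $N_{TS}$ is full.

Lemma \ref{lem:close} now applies to $\wt\beta$, and Step 2 finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:circuit}]
Truncate each layer of a uniform circuit to $\prod_{x\le0}\Ad\sigma^x(u)$.
The resulting $\lambda$ is inner, so uniform circuits have trivial charge.
If $\lambda\otimes\id=\Ad v$, then $v$ commutes with the ancillas, so $\lambda$ is inner too.
This proves necessity.

Conversely, let $\lambda=\Ad v$ with $v\in\cA_{(-t,t]}$ and $t\ge1$.
Put $\alpha_x=\sigma^x\alpha_0\sigma^{-x}$ and
\[
V_{a,c}=\sigma^{c-1}(v)\cdots\sigma^a(v),\qquad\text{so that}\qquad\Ad V_{a,c}=\alpha_c\alpha_a^{-1}.
\]
Let $U_{(a,c]}=V_{a+t,c-t}$, an empty product being $1$.
For two long intervals, the gluing unitary at $b$ is $\alpha_{c-t}\alpha_{b+t}^{-1}(V_{b-t,b+t})$.
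It is supported near $b$ and does not depend on distant endpoints.
For shorter intervals, the same formula holds with the products truncated.
So $U$ is a splitting of $\alpha$ that is trivial on single sites.
Lemmas \ref{lem:cover} and \ref{lem:idle} complete the proof.
\end{proof}

\begin{thebibliography}{GNVW12}
\bibitem[AFM20]{AFM20} D. Aasen, P. Fendley, R. Mong, Topological defects on the lattice: dualities and degeneracies, arXiv:2008.08598.
\bibitem[BD26]{BD26} B. Bilich, A. Dor-On, Graded classification of Leavitt path algebras in terms of strong shift equivalence, arXiv:2609.11834.
\bibitem[BJ26]{BJ26} I. Bunner, C. Jones, Universal fusion category symmetries on tensor products of infinite-dimensional Hilbert spaces, arXiv:2605.21327.
\bibitem[BKR13]{BKR13} M. Boyle, K. H. Kim, F. W. Roush, Path methods for strong shift equivalence of positive matrices, Acta Appl. Math. 126 (2013), arXiv:1209.5096.
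\bibitem[CGGH23]{CGGH23} S. Carpi, T. Gaudio, L. Giorgetti, R. Hillier, Haploid algebras in C*-tensor categories and the Schellekens list, Comm. Math. Phys. 402 (2023).
\bibitem[CHJP22]{CHJP22} Q. Chen, R. Hern\'andez Palomares, C. Jones, D. Penneys, Q-system completion for C* 2-categories, J. Funct. Anal. 283 (2022).
\bibitem[CPSV17]{CPSV17} J. I. Cirac, D. P\'erez-Garc\'ia, N. Schuch, F. Verstraete, Matrix product unitaries: structure, symmetries, and topological invariants, J. Stat. Mech. (2017), 083105.
\bibitem[Dav14]{Dav14} A. Davydov, Bogomolov multiplier, double class-preserving automorphisms and modular invariants for orbifolds, J. Math. Phys. 55 (2014).
\bibitem[ENO10]{ENO10} P. Etingof, D. Nikshych, V. Ostrik, Fusion categories and homotopy theory, Quantum Topol. 1 (2010), 209--273.
\bibitem[GNVW12]{GNVW12} D. Gross, V. Nesme, H. Vogts, R. F. Werner, Index theory of one dimensional quantum walks and cellular automata, Comm. Math. Phys. 310 (2012), 419--454.
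\bibitem[Ike25]{Ike25} J. Ikeda, Compactification of quasi-local algebras on the lattice, arXiv:2510.18021.
\bibitem[JL24]{JL24} C. Jones, J. Lim, An index for quantum cellular automata on fusion spin chains, arXiv:2309.10961.
\bibitem[Jon24]{Jon24} C. Jones, DHR bimodules of quasi-local algebras and symmetric quantum cellular automata, Quantum Topol. (2024), arXiv:2304.00068.
\bibitem[JSW24]{JSW24} C. Jones, K. Schatz, D. J. Williamson, Quantum cellular automata and categorical dualities of spin chains, arXiv:2410.08884.
\bibitem[KR99]{KR99} K. H. Kim, F. W. Roush, The Williams conjecture is false for irreducible subshifts, Ann. of Math. 149 (1999), 545--558.
\bibitem[KZ18]{KZ18} L. Kong, H. Zheng, The center functor is fully faithful, Adv. Math. 339 (2018), 749--779.
\bibitem[LDOV21]{LDOV21} L. Lootens, C. Delcamp, G. Ortiz, F. Verstraete, Dualities in one-dimensional quantum lattice models: symmetric Hamiltonians and matrix product operator intertwiners, arXiv:2112.09091.
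\bibitem[MLC24]{MLC24} R. Ma, Y. Li, M. Cheng, Quantum cellular automata on symmetric subalgebras, arXiv:2411.19280.
\bibitem[Reu23]{Reu23} D. Reutter, Uniqueness of unitary structure for unitarizable fusion categories, Comm. Math. Phys. 397 (2023), 37--52.
\bibitem[Sch01]{Sch01} P. Schauenburg, The monoidal center construction and bimodules, J. Pure Appl. Algebra 158 (2001), 325--346.
\bibitem[VMA25]{VMA25} A. Vanrietvelde, O. Mestoudjian, P. Arrighi, Causal decompositions of 1D quantum cellular automata, arXiv:2506.22219.
\bibitem[Wag90]{Wag90} J. B. Wagoner, Triangle identities and symmetries of a subshift of finite type, Pacific J. Math. 144 (1990), 181--205.
\bibitem[Wil73]{Wil73} R. F. Williams, Classification of subshifts of finite type, Ann. of Math. 98 (1973), 120--153; errata, 99 (1974), 380--381.
\end{thebibliography}

\end{document}
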